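\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\overline{\nabla}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\var}{\mathrm{Var}}

\begin{document}

\title[Superposition beyond finite flux]{Superposition beyond finite flux:\\ measure solutions with critically singular interaction}
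\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superposition principles of Ambrosio, of Lisini, and of Abedi, Li and Schultz concern curves of finite length in the 1-Wasserstein space. We prove a superposition principle for the equation $\partial_t\mu+\nabla\cdot((K*\mu)\mu)=0$ in $\R^d$, where $K$ is any odd $C^2$ kernel homogeneous of degree $-1$. Here the flux is only a distribution, and solutions may have infinite length. We show that every probability solution, with no assumption on its energy or on how it was constructed, is a superposition of continuous $H^{1/2}$-paths, each of which solves the equation of motion in corrected coordinates. We also prove that weak convergence of solutions to a non-atomic limit forces their paths to converge, along subsequences, to integral curves wherever the limit has dimension greater than one. This fails in dimension one. The results are applied to nonnegative vorticities of the planar Euler equations and to zeros of polynomials under the heat flow.
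\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\mu_t)$, $t\in I=[0,1]$, be a narrowly continuous curve of probability measures on $\R^d$ solving $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=0$. If $\iint|v_t|\dd\mu_t\dd t<\infty$, Ambrosio's superposition principle \cite{AC,AGS} provides a measure $\pi\in P(C(I:\R^d))$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pi$ is a \emph{lift} of $(\mu_t)$, that is, $(e_t)_\#\pi=\mu_t$ for all $t$, where $e_t(\gamma)=\gamma_t$;
\item $\pi$-a.e.\ path is absolutely continuous;
\item $\pi$-a.e.\ path solves $\dot\gamma_t=v_t(\gamma_t)$.
\end{enumerate}
Lisini \cite{Lisini} found a metric version for absolutely continuous curves in $p$-Wasserstein spaces, $p>1$. Abedi, Li and Schultz \cite{ALS} reached the endpoint $p=1$ by allowing paths of bounded variation, which may jump. On the Eulerian side this amounts to replacing $v_t\mu_t$ by a general finite vector measure \cite{ARS,ALS2}. All of these results need a curve of finite $W_1$-length. For curves of fractional regularity, lifts were constructed in \cite{Abedi} under a compatibility assumption on the optimal couplings.

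In this paper we treat a basic family of equations for which finite length fails:
\begin{equation}\label{eq:pde}
\partial_t\mu_t+\nabla\cdot\big((K*\mu_t)\mu_t\big)=0 .
\end{equation}
Throughout, $K\in C^2(\R^d\setminus\{0\}:\R^d)$ satisfies
\begin{equation}\label{eq:K}
K(sz)=s^{-1}K(z)\quad\text{for all } s\in\R\setminus\{0\},\qquad K(0)\coloneqq0 .
\end{equation}
The kernel $z^\perp/(2\pi|z|^2)$ gives the planar Euler equations. The kernels $\pm z/|z|^2$ give logarithmic repulsion and aggregation, and the complex kernel $1/z$ governs zeros of polynomials under the heat flow. For a general measure the velocity $K*\mu$ is not defined $\mu$-almost everywhere. Following Delort \cite{Delort} and Schochet \cite{Schochet}, one defines the flux $(K*\mu)\mu$ as the first order distribution
\begin{equation}\label{eq:B}
B_\mu(\xi)\coloneqq\frac12\iint K(x-y)\cdot\big(\xi(x)-\xi(y)\big)\dd\mu(x)\dd\mu(y).
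\end{equation}

For the Euler equations with integrable vorticity, Lagrangian solutions are obtained in \cite{BBC,CNSS} by extending the theory of DiPerna and Lions \cite{DL}, and superposition solutions are studied in \cite{RR}. For sheets on regular curves with square integrable strength, the weak formulation is equivalent to the Birkhoff--Rott equation \cite{LNS}. Trajectories of finitely many point vortices satisfy H\"older estimates whose constants depend on the vortex system \cite{DG}. These results leave open whether an arbitrary measure solution is carried by trajectories, and which equation such trajectories should satisfy.

\vspace{5pt}
\noindent\textbf{Main results.}
In Theorem \ref{thm:lift} we prove that \emph{every} weak solution $(\mu_t)\subset P(\R^d)$ of \eqref{eq:pde} admits $\pi\in P(C(I:\R^d))$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pi$ is a lift of $(\mu_t)$;
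\item $\pi$-a.e.\ path is H\"older continuous, lies in $H^{1/2}$, and has finite $q$-variation for all $q>2$, with bounds in $L^2(\pi)$ that do not depend on the solution;
\item $\pi$-a.e.\ path satisfies
\begin{equation}\label{eq:ode}
\gamma_t-\gamma_s=\lim_{j\to\infty}\int_s^tb_j(r,\gamma_r)\dd r\qquad\text{uniformly in }s,t,
\end{equation}
where $b_j\in L^2(\mu_t\dd t)$ are vector fields with $b_j\mu\to(K*\mu)\mu$ as distributions.
\end{enumerate}
Item (iii) follows from an intrinsic property of $\pi$: a function that has an integrable material derivative obeys the chain rule along almost every path. We call such lifts \emph{Lagrangian} (Definition \ref{def:lagr}). On any open set where the flux has a locally integrable velocity, their paths solve the classical differential equation.

Our second result, Theorem \ref{thm:stab}, is a stability theorem. Suppose that weak solutions $\mu^n_t$ converge narrowly to non-atomic measures $\mu_t$. Then their Lagrangian lifts are tight, and the limit paths solve $\dot\gamma_t=K*\mu_t(\gamma_t)$ wherever $\int|x-y|^{-1}\dd\mu_t(y)$ is locally square integrable with respect to $\mu_t\dd t$. In contrast with the modulated energy method \cite{Serfaty}, convergence of the marginals is an assumption here. In return, nothing is assumed about energy or separation of particles, and $K$ need not come from a potential.

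The idea is to replace the position of a particle by an average over the cluster in which it is currently spinning. Formally, we set
\[
L_tf(x)=\int\frac{f(y)-f(x)}{|x-y|^2}\dd\mu_t(y),\qquad Z_\lambda=\lambda(\lambda-L_t)^{-1}x .
\]
An inequality for triangles shows that the derivative of $L_t$ along the motion is bounded, as a quadratic form, by a constant times $L_t^2$. Consequently, in $L^2(\mu_t)$, the function $Z_\lambda$ is within $C\lambda^{-1/2}$ of $x$ and moves with speed at most $C\lambda^{1/2}$. In the coordinates $Z_\lambda$ the flux is therefore finite. Symmetrization over triples of points is due to Melnikov \cite{Melnikov} and Melnikov--Verdera \cite{MV}. Resolvent correctors go back to Kipnis and Varadhan \cite{KV}, and the removal of a singular drift by a change of coordinates to Zvonkin \cite{Zvonkin}. Describing integral curves through observables, and lifting in $\R^\N$, are ideas of Ambrosio and Trevisan \cite{AT}.

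\vspace{5pt}
\noindent\textbf{A motivating example.}
The following solution is out of reach of the BV theory.

\begin{example}\label{ex:pairs}
Take the Euler kernel. Two point vortices of mass $a$ at distance $r$ circle their midpoint with speed $a/(2\pi r)$. For each $k\ge1$, place such a pair around $(10k,0)$, with $a_k=2^{-k-1}$ and $r_k=a_k^2$. The interaction within a pair changes neither its midpoint nor its separation. The other pairs produce nearby a field whose size and Lipschitz constant are less than $1$. So for $t\in I$ the pairs stay apart, and the $k$-th separation stays in $[r_k/3,3r_k]$. Passing to the limit from finitely many pairs gives a weak solution $(\mu_t)$.

Each pair contributes at least $1/(3\pi)-2a_k$ to the sum of mass times speed. Testing $\mu_t-\mu_{t+h}$ with small $1$-Lipschitz cones centred at finitely many atoms of $\mu_t$, we find that $W_1(\mu_t,\mu_{t+h})/|h|\to\infty$ as $h\to0$, for every $t$. Thus $(\mu_t)$ has infinite length on every interval. In this example one can see which clusters to average over. The resolvent of $L_t$ makes this choice for an arbitrary measure.
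\end{example}

\noindent\textbf{Applications.}
We characterize weak solutions by a decomposition of their flux into the currents of $H^{1/2}$-paths. We deduce that all nonnegative measure solutions of the planar Euler equations, including all of Delort's solutions with nonnegative vorticity, have Lagrangian lifts. Finally, we obtain a mean-field limit for individual trajectories of particle systems and apply it to zeros of polynomials.

\vspace{5pt}
\noindent\textbf{Organisation of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} defines Lagrangian lifts and proves the estimates that involve only a single measure.
\item Section \ref{sec:main} proves Theorems \ref{thm:lift} and \ref{thm:stab} and discusses their sharpness.
\item Section \ref{sec:appl} contains the applications.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Summary of main notation}
For a function or vector field $f$ on $\R^d$ we write
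\[
f_{xy}\coloneqq f(x)-f(y),\qquad \gr f(x,y)\coloneqq f_{xy}/|x-y|,\qquad \gr f(x,x)\coloneqq0 .
\]
Thus $|B_\mu(\xi)|\le C\iint|\gr\xi|\dd\mu\dd\mu$ for Lipschitz $\xi$. Given a curve $(\mu_t)$, we put $B_t\coloneqq B_{\mu_t}$, $m\coloneqq\mu_t\dd t$ and $m_2\coloneqq(\mu_t\otimes\mu_t)\dd t$. The space $C^2_b$ consists of the functions with bounded continuous derivatives of orders $0,1,2$, and $\Lip_b$ of the bounded Lipschitz functions. For a path $\gamma$, we denote its H\"older seminorm by $[\gamma]_{C^\alpha}$ and set
\[
[\gamma]^2_{H^{1/2}}\coloneqq\int_I\int_I\frac{|\gamma_t-\gamma_s|^2}{|t-s|^2}\dd s\dd t,\qquad
\var_q(\gamma)^q\coloneqq\sup_{t_0<\dots<t_k}\sum_i|\gamma_{t_{i+1}}-\gamma_{t_i}|^q .
\]
Constants $C$ depend only on $d$, $K$ and their subscripts. When a function $\phi$ has been fixed, they may also depend on $\sup|\nabla\phi|$ and $\sup|\nabla^2\phi|$.

\subsection{Weak solutions and Lagrangian lifts}

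\begin{definition}[Weak solutions]
A narrowly continuous curve $(\mu_t)\subset P(\R^d)$ is a \emph{weak solution} if, for all $s<t$ in $I$ and $\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:weak}
\int\psi\dd\mu_t-\int\psi\dd\mu_s=\int_s^tB_r(\nabla\psi)\dd r .
\end{equation}
\end{definition}

A \emph{test function} is a function $\varphi(t,x)=a\cdot x+\psi_t(x)$, where $a\in\R^d$ and $t\mapsto\psi_t$ is Lipschitz from $I$ to $C^2_b$. Its difference quotients in $t$ are uniformly bounded and uniformly Lipschitz in $x$. Hence, for a.e.\ $t$, the derivative $\partial_t\varphi(t,x)$ exists for all $x$.

\begin{lemma}\label{lem:diff}
For a weak solution, \eqref{eq:weak} holds for all $\psi\in C_b^2$. In particular,
\begin{equation}\label{eq:lip}
\Big|\int\psi\dd(\mu_t-\mu_s)\Big|\le C\|\psi\|_{C^2_b}|t-s| .
\end{equation}
There is a set $I_0\subset I$ of full measure such that
\begin{equation}\label{eq:diff}
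\frac{\mathrm d}{\mathrm dt}\int\varphi_t\dd\mu_t=\int\partial_t\varphi_t\dd\mu_t+B_t(\nabla\varphi_t)
\end{equation}
whenever $t\in I_0$, $\varphi$ is a bounded test function, and $\partial_t\varphi(t,\cdot)$ exists everywhere.
\end{lemma}

\begin{proof}
There is a countable set $\mathcal D\subset C_c^\infty$ such that every $\psi\in C^2_b$ is the $C^2_{\rm loc}$-limit of a $C^2_b$-bounded sequence $\psi_n\in\mathcal D$. As $\{\mu_t\}$ is tight, $B_t(\nabla\psi_n)\to B_t(\nabla\psi)$ uniformly in $t$. This extends \eqref{eq:weak}. Let $I_0$ be the set of common Lebesgue points of $t\mapsto B_t(\nabla\psi)$, $\psi\in\mathcal D$. By uniform convergence these are Lebesgue points for all $\psi\in C^2_b$. Now \eqref{eq:diff} follows, since $\int(\varphi_{t+h}-\varphi_t)\dd(\mu_{t+h}-\mu_t)=O(h^2)$ by \eqref{eq:lip}.
\end{proof}

The material derivative $\partial_t\varphi+(K*\mu)\cdot\nabla\varphi$ of a test function need not be a function. We define it by its action on $h\in\Lip_b$:
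\[
\langle D\varphi,h\rangle_t\coloneqq\int h\,\partial_t\varphi_t\dd\mu_t+B_t(h\nabla\varphi_t).
\]
Let $\HH$ be the space of bounded Borel functions $h$ on $I\times\R^d$ with $\sup_t\Lip(h_t)<\infty$. For $h\in\HH$ put
\[
\|h\|_\HH\coloneqq\sup|h|+\|\gr h\|_{L^2(m_2)},\qquad\langle D\varphi,h\rangle\coloneqq\int_I\langle D\varphi,h_t\rangle_t\dd t .
\]

\begin{definition}[Observables]\label{def:obs}
A pair $(F,G)$ of Borel functions on $I\times\R^d$ with $G\in L^1(m)$ is an \emph{observable} if there are test functions $\varphi_n\to F$ in $m$-measure with
\[
\sup_n\|\gr\varphi_n\|_{L^2(m_2)}<\infty,\qquad
\sup_{\|h\|_\HH\le1}\Big|\langle D\varphi_n,h\rangle-\int Gh\dd m\Big|\to0 .
\]
\end{definition}

\begin{definition}[Lagrangian lifts]\label{def:lagr}
A lift $\pi\in P(C(I:\R^d))$ of a weak solution is \emph{Lagrangian} if, for every observable $(F,G)$ and $\pi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:chain}
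F(\cdot,\gamma_\cdot)\in W^{1,1}(0,1)\qquad\text{and}\qquad\frac{\mathrm d}{\mathrm dt}F(t,\gamma_t)=G(t,\gamma_t).
\end{equation}
\end{definition}

\begin{rem}\label{rem:countable}
Property \eqref{eq:chain} passes to the limit when $F_k\to F$ in $m$-measure and $G_k\to G$ in $L^1(m)$. Indeed, along a subsequence and for $\pi$-a.e.\ $\gamma$, we have $F_k(\cdot,\gamma_\cdot)\to F(\cdot,\gamma_\cdot)$ a.e.\ and $G_k(\cdot,\gamma_\cdot)\to G(\cdot,\gamma_\cdot)$ in $L^1(I)$. This topology is separable and metrizable, so it suffices to check a countable dense family of observables. Being Lagrangian thus means being concentrated on one fixed set of paths.
\end{rem}

\begin{proposition}[Consistency]\label{prop:cons}
Let $O\subset(0,1)\times\R^d$ be open. Suppose that $v\in L^1_{\rm loc}(O,m)$ satisfies $\int_IB_t(\xi_t)\dd t=\int\xi\cdot v\dd m$ for all $\xi\in C_c^\infty(O:\R^d)$. If $\pi$ is a Lagrangian lift, then $\pi$-a.e.\ $\gamma$ is locally absolutely continuous on $\{t:(t,\gamma_t)\in O\}$ and solves $\dot\gamma_t=v(t,\gamma_t)$ there.
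\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(O)$ and $h\in\HH$. The mollifications of $\xi=h\nabla\varphi$ are uniformly bounded and uniformly Lipschitz in $x$, and for a.e.\ $t$ they converge at every $x$. So the hypothesis holds for this $\xi$, and $(\varphi,\partial_t\varphi+v\cdot\nabla\varphi)$ is an observable. Apply \eqref{eq:chain} to countably many $\varphi$ that agree with the coordinate functions on boxes covering $O$.
\end{proof}

We use the following known superposition principle.

\begin{theorem}[{\cite[Theorem 7.1]{AT}}]\label{thm:AT}
Let $(\nu_t)\subset P(\R^\N)$ be a Borel family and let $c_i\in L^1(\nu_t\dd t)$, $i\in\N$, be Borel functions. Suppose that
\[
\frac{\mathrm d}{\mathrm dt}\int\Phi\dd\nu_t=\sum_i\int c_i\,\partial_i\Phi\dd\nu_t
\]
in distributions on $(0,1)$, for every smooth function $\Phi$ of finitely many coordinates that is bounded with all its derivatives. Then there is a probability measure on $C(I:\R^\N)$ with marginal $\nu_t$ for a.e.\ $t$, concentrated on paths $\mathbf z$ whose coordinates are absolutely continuous with $\dot{\mathbf z}^i_t=c_i(t,\mathbf z_t)$.
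\end{theorem}

In \cite{AT} the family is narrowly continuous. This can be arranged by changing it on a null set of times: apply \cite[Lemma 8.1.2]{AGS} to the finite-dimensional projections.

\subsection{A three-point inequality}
For $\eps\in(0,1]$ define
\[
\rho(z)\coloneqq\eps+\sqrt{\eps^2+|z|^2},\qquad\kappa\coloneqq\rho^{-2},\qquad V\coloneqq\nabla\log\rho,\qquad K^\eps\coloneqq K\,\mathbf 1_{\{|z|>\eps\}} .
\]
The function $\rho$ is $1$-Lipschitz, $\max\{2\eps,|z|+\eps\}\le\rho\le|z|+2\eps$, and $|\nabla^2\rho|\le C/\rho$. It also satisfies a triangle inequality with room to spare:
\begin{equation}\label{eq:excess}
\rho(z)+\rho(z')-\rho(z+z')\ge\eps .
\end{equation}

Given $x,y,z\in\R^d$, not necessarily distinct, and a function $f$, let $\zeta_1,\zeta_2,\zeta_3$ be the sides $x-y$, $y-z$, $z-x$ in any order. Let $d_1,d_2,d_3$ be the corresponding increments $f_{xy},f_{yz},f_{zx}$. Put $\ell_i=\rho(\zeta_i)$, $s_i=s_i(f)=d_i/\ell_i$, and
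\[
Q_f\coloneqq-\sum_{i<j}\frac{d_id_j}{\ell_i^2\ell_j^2},\qquad
\sigma_i\coloneqq-V(\zeta_i)\cdot\sum_{j\ne i}K^\eps(\zeta_j).
\]
The number $\sigma_i$ is the logarithmic rate at which the $i$-th side is stretched by the opposite vertex.

\begin{lemma}\label{lem:three}
The quadratic form $f\mapsto Q_f$ is nonnegative, and
\begin{equation}\label{eq:three}
\Big|\sum_i\sigma_i\,s_i(f)s_i(g)\Big|\le C\sqrt{Q_fQ_g}.
\end{equation}
Moreover,
\begin{equation}\label{eq:close}
f_{xy}^2\,\rho(x-y)^{-4}\le CQ_f\qquad\text{if }|x-z|\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
Order the sides so that $r_i\coloneqq|\zeta_i|$ is nondecreasing. Then $\ell_2\ge\ell_3/2$. Define $\theta>0$ by $\theta^2=(\ell_1+\ell_2-\ell_3)/\ell_1$. By \eqref{eq:excess}, $\eps/\ell_1\le\theta^2\le1$.

\smallskip\noindent\textbf{Step 1 (Lower bound for $Q_f$).}
Substituting $d_3=-d_1-d_2$ gives
\[
\ell_3^2Q_f=\frac{1+c}2(s_1-s_2)^2+\frac{1-c}2(s_1+s_2)^2,\qquad c=\frac{\ell_3^2-\ell_1^2-\ell_2^2}{2\ell_1\ell_2}.
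\]
Here $c\ge-1/2$ and $1-c=\theta^2(\ell_1+\ell_2+\ell_3)/(2\ell_2)\ge\theta^2$. Hence
\begin{equation}\label{eq:Qlow}
8\ell_3^2Q_f\ge(s_1-s_2)^2+\theta^2(s_1^2+s_2^2).
\end{equation}
If $|x-z|\le\eps$, then $\ell_1\le3\eps$, $\theta^2\ge1/3$ and $\ell_3\le2\rho(x-y)$. Since $|s_3|\le|s_1|+|s_2|$, we obtain \eqref{eq:close}.

\smallskip\noindent\textbf{Step 2 (Reduction).}
By polarization it suffices to prove \eqref{eq:three} for $g=f$. Put $\omega=\ell_1/\ell_3$ and $\delta=s_1-s_2$. Then $-s_3=s_2+\omega(\delta+\theta^2s_2)$, and
\[
\sum_i\sigma_is_i^2=s_2^2\sum_i\sigma_i+2s_2\delta(\sigma_1+\omega\sigma_3)+\delta^2\sigma_1+\big(2\theta^2s_2^2+\omega(\delta+\theta^2s_2)^2\big)\omega\sigma_3 .
\]
In view of \eqref{eq:Qlow}, we need the three bounds
\begin{equation}\label{eq:abc}
|\sigma_1|+\omega|\sigma_3|\le\frac C{\ell_3^2},\qquad
|\sigma_1+\omega\sigma_3|\le\frac{C\theta}{\ell_3^2},\qquad
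\Big|\sum_i\sigma_i\Big|\le\frac{C\theta^2}{\ell_3^2}.
\end{equation}

\smallskip\noindent\textbf{Step 3 (Size estimates).}
Both $Y=V$ and $Y=K^\eps$ satisfy
\begin{equation}\label{eq:Y}
|Y(\zeta_i)|\le C/\ell_i,\qquad|Y(\zeta_2)+Y(\zeta_3)|\le C\ell_1/\ell_3^2 .
\end{equation}
The first bound is clear, and it implies the second if $\ell_1\ge\ell_3/10$. Otherwise the segment from $\zeta_3$ to $-\zeta_2=\zeta_3+\zeta_1$ lies at distance at least $4\ell_3/5>\eps$ from the origin. There $|\nabla Y|\le C\ell_3^{-2}$, and the second bound follows because $Y$ is odd. Since
\[
-(\sigma_2+\sigma_3)=K^\eps(\zeta_1)\cdot\big(V(\zeta_2)+V(\zeta_3)\big)+V(\zeta_2)\cdot K^\eps(\zeta_3)+V(\zeta_3)\cdot K^\eps(\zeta_2),
\]
we deduce from \eqref{eq:Y} that
\begin{equation}\label{eq:size}
|\sigma_1|+\omega|\sigma_3|+|\sigma_2+\sigma_3|\le C\ell_3^{-2}.
\end{equation}
This proves the first bound in \eqref{eq:abc}, and all three if $\theta\ge1/10$.

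\smallskip\noindent\textbf{Step 4 (Flat triangles).}
Let $\theta<1/10$. Then $\eps\le\theta^2\ell_1$, so $r_i\ge\ell_i/2$ and $K^\eps(\zeta_i)=K(\zeta_i)$. Put $V_0(z)=z/|z|^2$. The field $V-V_0=\nabla\operatorname{arsinh}(\eps/|z|)$ satisfies \eqref{eq:Y} with $C\eps/\ell_1$ in place of $C$. By the proof of \eqref{eq:size}, replacing $V$ by $V_0$ changes the quantities in \eqref{eq:abc} by $O(\theta^2\ell_3^{-2})$. We make this replacement.

Let $n=-\zeta_3/r_3$ and write $\zeta_i=\alpha_i(n+v_i)$ with $v_i\perp n$. Then $\alpha_3=-r_3$, $v_3=0$, $\sum\alpha_i=0$ and $\alpha_1v_1=-\alpha_2v_2$. Moreover,
\[
(r_1-\alpha_1)+(r_2-\alpha_2)=r_1+r_2-r_3\le\theta^2\ell_1\le2\theta^2r_1 .
\]
Consequently $|\alpha_i|=\ell_i(1+O(\theta^2))$, $|\alpha_iv_i|\le2\theta r_1$ and $|v_i|\le3\theta$. By \eqref{eq:K} we have $K(\zeta_i)=K(n+v_i)/\alpha_i$, and likewise for $V_0$. Therefore
\[
\sigma_1=\frac{n\cdot K(n)}{\alpha_2\alpha_3}+O\Big(\frac\theta{\ell_3^2}\Big),\qquad
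\sigma_3=\frac{n\cdot K(n)}{\alpha_1\alpha_2}+O\Big(\frac\theta{\ell_1\ell_3}\Big).
\]
As $\omega=-(\alpha_1/\alpha_3)(1+O(\theta^2))$, the second bound in \eqref{eq:abc} follows.

For the third, consider the symmetric $C^2$ function
\[
H(v,v')=V_0(n+v)\cdot K(n+v')+V_0(n+v')\cdot K(n+v).
\]
We have $\sum_i\sigma_i=-\sum_{i<j}H(v_i,v_j)/(\alpha_i\alpha_j)$. Using $\alpha_3=-\alpha_1-\alpha_2$,
\begin{align*}
\alpha_1\alpha_2\alpha_3\sum_i\sigma_i
&=\alpha_2\big(H(v_1,v_2)-H(v_1,0)\big)+\alpha_1\big(H(v_2,v_1)-H(v_2,0)\big)\\
&=\nabla_{v'}H(0,0)\cdot(\alpha_2v_2+\alpha_1v_1)+O(\theta^2\ell_1)=O(\theta^2\ell_1).
\end{align*}
Since $|\alpha_1\alpha_2\alpha_3|$ is comparable to $\ell_1\ell_3^2$, the proof is complete.
\end{proof}

\subsection{Resolvent estimates}
Fix $\mu\in P(\R^d)$, $\eps\in(0,1]$ and $\lambda\ge1$. Unlabelled integrals are taken with respect to $\mu$ in each variable, and $\|\cdot\|$ is the norm of $L^2(\mu)$. For $f,g$ Lipschitz or bounded, set
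\[
Lf(x)\coloneqq\int\kappa(x-y)f_{yx}\dd\mu(y),\qquad\E(f,g)\coloneqq\frac12\iint\kappa(x-y)f_{xy}g_{xy},
\]
and $\E(f)\coloneqq\E(f,f)$, $\bar\kappa\coloneqq\kappa*\mu$. The function $Lf$ is bounded and defined on all of $\R^d$.

For bounded Borel $h$, the equation $(\lambda-L)g=h$ reads
\[
g=\frac{h+\kappa*(g\mu)}{\lambda+\bar\kappa}.
\]
By the contraction principle it has a unique bounded solution $g=Rh=R_\lambda h$, and $\sup|g|\le\lambda^{-1}\sup|h|$. The same formula shows that $R$ is bounded on $\Lip_b$ and on $C^2_b$, with bounds independent of $\mu$. On $L^2(\mu)$, the operator $-L$ is bounded, self-adjoint and nonnegative, with form $\E$. Hence
\begin{equation}\label{eq:res}
\lambda\|Rh\|\le\|h\|,\qquad\|LRh\|\le\|h\|,\qquad\lambda\E(Rh)\le\|h\|^2 .
\end{equation}

\begin{lemma}\label{lem:source}
Let $f(x)=\int k(x,y)\dd\mu(y)$, where $k$ is an antisymmetric Borel function with $|k(x,y)|\le1/\rho(x-y)$. Then
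\[
\|R_\lambda f\|_{L^p(\mu)}\le\sqrt{p/\lambda}\quad(2\le p<\infty),\qquad\sum_{j\ge0}4^j\|R_{4^j}f\|^2\le C .
\]
\end{lemma}

\begin{proof}
Let $g=R_\lambda f$, and write $(|g|^{p-2}g)_{xy}=\Theta(x,y)g_{xy}$ with $0\le\Theta\le(p-1)(|g(x)|^{p-2}+|g(y)|^{p-2})$. Put $s=|g_{xy}|/\rho(x-y)$. Testing the equation for $g$ with $|g|^{p-2}g$ and symmetrizing gives
\[
\lambda\int|g|^p\le\frac12\iint\Theta\,(s-s^2)\le\frac18\iint\Theta\le\frac p4\Big(\int|g|^p\Big)^{1-2/p}.
\]
This proves the first bound. Symmetrization also gives $|\int fh|\le\E(h)^{1/2}$ for all $h\in L^2(\mu)$, so $f=(-L)^{1/2}f_0$ with $\|f_0\|\le1$. The second bound follows from the spectral theorem, because $\sum_j4^ja/(4^j+a)^2$ is bounded for $a\ge0$.
\end{proof}

Let $S_r$ be the set of triples in which some two points are at distance at most $r$, and put $\Q_r(f)\coloneqq\iiint_{S_r}Q_f$. Each of the three terms of $Q_f$ integrates to $\|Lf\|^2$. Thus
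\begin{equation}\label{eq:bochner}
0\le\Q_r(f)\le\iiint Q_f=3\|Lf\|^2 .
\end{equation}
To account for the pairs that $K^\eps$ ignores, we write
\[
\Delta_\eps\coloneqq\{0<|x-y|\le\eps\},\qquad\tau^2\coloneqq(\mu\otimes\mu)(\Delta_\eps),\qquad[f]_\eps^2\coloneqq\iint_{\Delta_\eps}|\gr f|^2 .
\]

\begin{lemma}[Commutator estimate]\label{lem:comm}
For Lipschitz functions $f,g$, define
\begin{gather*}
\Xi_{f,g}(x)\coloneqq\int\nabla\kappa(x-y)f_{xy}g_{xy}\dd\mu(y),\\
\mathcal N(f)\coloneqq\Q_\eps(f)^{1/2}+\lambda^{-1/2}[(\lambda-L)f]_\eps .
\end{gather*}
Then $\lambda^{1/2}[f]_\eps\le C\mathcal N(f)$, and
\[
|B_\mu(\Xi_{f,g})|\le C\iiint\sqrt{Q_fQ_g}+C\mathcal N(f)\mathcal N(g).
\]
\end{lemma}

\begin{proof}
Since $|\nabla\kappa|\le C\rho^{-3}$ and $|\nabla^2\kappa|\le C\rho^{-4}$, the field $\Xi=\Xi_{f,g}$ is bounded and Lipschitz. The pairs at distance greater than $\eps$ contribute to $B_\mu(\Xi)$ the amount
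\[
\iint K^\eps(x-z)\cdot\Xi(x)=\frac12\iiint\nabla\kappa(x-y)\cdot\big(K^\eps(x-z)-K^\eps(y-z)\big)f_{xy}g_{xy}.
\]
As $\nabla\kappa=-2\kappa V$, this equals $-\frac13\iiint\sum_i\sigma_is_i(f)s_i(g)$, and \eqref{eq:three} applies.

Now let $(x,z)\in\Delta_\eps$. For each $y$, the function $\rho(\cdot-y)$ varies by at most a factor $2$ on the segment $[x,z]$. In particular $\bar\kappa(x)$ and $\bar\kappa(z)$ are comparable. Put $\hat f=(\lambda-L)f$ and
\[
N_f(x)^2=\int\frac{f_{xy}^2}{\rho(x-y)^4}\dd\mu(y),\qquad M_f=N_f(x)+N_f(z)+\lambda^{-1/2}|\gr\hat f(x,z)| .
\]
By \eqref{eq:close}, $\iint_{\Delta_\eps}M_f^2\le C\mathcal N(f)^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\int|f_{xy}|\,\rho(x-y)^{-3}\dd\mu(y)\le\bar\kappa(x)^{1/2}N_f(x).
\end{equation}
The identity
\[
(\lambda+\bar\kappa(z))f_{xz}=\hat f_{xz}+\int\big(\kappa(x-y)-\kappa(z-y)\big)f_{yx}\dd\mu(y)
\]
therefore gives
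\begin{equation}\label{eq:slope}
(\lambda+\bar\kappa(z))^{1/2}\,|\gr f(x,z)|\le CM_f ,
\end{equation}
which proves the first assertion. Finally,
\[
\Xi_{xz}=\int\Big[\big(\nabla\kappa(x-y)-\nabla\kappa(z-y)\big)f_{xy}g_{xy}+\nabla\kappa(z-y)\big(f_{xz}g_{xy}+f_{zy}g_{xz}\big)\Big]\dd\mu(y).
\]
By \eqref{eq:CS} and \eqref{eq:slope},
\[
|\gr\Xi(x,z)|\le CN_f(x)N_g(x)+C\bar\kappa(z)^{1/2}\big(|\gr f|N_g(x)+|\gr g|N_f(z)\big)\le CM_fM_g .
\]
So $\Delta_\eps$ contributes at most $C\mathcal N(f)\mathcal N(g)$ to $B_\mu(\Xi)$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Corrected coordinates}
Let $\phi$ be either a coordinate function or an element of $C_c^\infty(\R^d)$. Given $\mu,\eps,\lambda$ as above, define
\begin{gather*}
\chi\coloneqq RL\phi,\qquad Z\coloneqq\phi+\chi,\qquad w\coloneqq\lambda R\big(\nabla\phi\cdot(K^\eps*\mu)\big),\\
A\coloneqq\lambda^{1/2}\tau+\inf_{r\in\mathbb Q,\ r>\eps}\big(\Q_r(Z)^{1/2}+\lambda^{-1/2}r^{-2}\big).
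\end{gather*}
Then $(\lambda-L)Z=\lambda\phi$ and $LZ=\lambda\chi$. We record the bounds
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\chi\|_{L^p(\mu)}\le C_p\lambda^{-1/2},\qquad A\le\lambda^{1/2}\tau+\sqrt3\,\lambda\|\chi\|\le C\lambda^{1/2},\\
\|w\|\le C\lambda^{1/2},\qquad\iint|\gr Z|^2\le C .
\end{gathered}
\end{equation}
The first comes from Lemma \ref{lem:source} and the second from \eqref{eq:bochner}. For the third, symmetrize to get $|\int wh|\le C\lambda(\E(Rh)^{1/2}+\|Rh\|)$ and use \eqref{eq:res}. For the last, note that $\E(Z,\chi)=-\lambda\|\chi\|^2\le0$, so $\E(Z)\le\E(\phi)\le C$. This controls the pairs outside $\Delta_\eps$, and Lemma \ref{lem:comm} gives $[Z]_\eps\le C$.

Let now $(\mu_t)$ be a weak solution, and form these objects with $\mu=\mu_t$. We add a superscript $\eps$ when it is needed.

\begin{proposition}\label{prop:key}
The function $Z$ is a test function. For a.e.\ $t$ and all $h\in\Lip_b$,
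\begin{equation}\label{eq:key}
\Big|\langle DZ,h\rangle_t-\int w_th\dd\mu_t\Big|\le CA(t)\big(\|h\|+\lambda^{-1/2}[h]_\eps\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:lip} in the variable $y$ to $\kappa(x-y)f_{yx}$ and to its first two derivatives in $x$. For fixed $\eps$, this shows that $t\mapsto L_t$ is Lipschitz in the operator norm of $C^2_b$, and that $t\mapsto L_t\phi$ is Lipschitz into $C^2_b$. By the resolvent identity, so is $t\mapsto\chi_t$. Hence $Z$ is a test function.

Put $\Psi(x,y)=\kappa(x-y)Z_{xy}$. The equation $LZ=\lambda\chi$ can be written in the two ways
\[
\lambda\chi(y)=\int\Psi(x,y)\dd\mu_t(x),\qquad-\lambda\chi(x)=\int\Psi(x,y)\dd\mu_t(y).
\]
Fix $t\in I_0$ at which $\partial_tZ$ exists everywhere. We differentiate the first equation in $t$, using Lemma \ref{lem:diff}, and the second in $x$:
\[
(\lambda-L)\partial_tZ(y)=B_t\big(\nabla_x\Psi(\cdot,y)\big),\qquad-\lambda\nabla\chi(x)=\int\nabla_x\Psi(x,y)\dd\mu_t(y).
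\]
Let $g=Rh$. Since $L$ is symmetric, $\int h\,\partial_tZ\dd\mu_t=B_t(\xi)$, where
\begin{align*}
\xi(x)&=\int g(y)\nabla_x\Psi(x,y)\dd\mu_t(y)=\int g_{yx}\nabla_x\Psi(x,y)\dd\mu_t(y)-\lambda g\nabla\chi\\
&=-\Xi_{Z,g}+(Lg)\nabla Z-\lambda g\nabla\chi=-\Xi_{Z,g}-h\nabla Z+\lambda g\nabla\phi .
\end{align*}
We arrive at the exact formula
\begin{equation}\label{eq:exact}
\langle DZ,h\rangle_t=\lambda B_t(g\nabla\phi)-B_t(\Xi_{Z,g}).
\end{equation}

Write $\|h\|_*=\|h\|+\lambda^{-1/2}[h]_\eps$. By \eqref{eq:res} and \eqref{eq:bochner}, $\mathcal N(g)\le C\|h\|_*$. Also $\mathcal N(Z)\le CA$. In the first term of \eqref{eq:exact}, the pairs at distance greater than $\eps$ contribute exactly $\int wh$. The pairs in $\Delta_\eps$ contribute at most
\[
C\lambda\tau\big([g]_\eps+\|g\|\big)\le C\lambda^{1/2}\tau\|h\|_*
\]
by Lemma \ref{lem:comm}. For the second term, observe that
\begin{equation}\label{eq:far}
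\iiint_{S_r^c}Q_f\le Cr^{-4}\|f\|^2\qquad\text{for bounded }f .
\end{equation}
Splitting the triples into $S_r$ and its complement, we get
\[
\iiint\sqrt{Q_ZQ_g}\le C\Q_r(Z)^{1/2}\|Lg\|+Cr^{-2}\|LZ\|\,\|g\|\le C\big(\Q_r(Z)^{1/2}+\lambda^{-1/2}r^{-2}\big)\|h\| .
\]
Lemma \ref{lem:comm} now yields \eqref{eq:key}.
\end{proof}

The term $[h]_\eps$ in \eqref{eq:key} does not come with a small coefficient. It is, however, carried by a set of vanishing measure, and this allows us to remove it by convexity.

\begin{proposition}\label{prop:closure}
For fixed $\phi$ and $\lambda$ there are $\beta^\eps\in L^2(m)$, with $\|\beta^\eps_t\|_{L^2(\mu_t)}\le CA^\eps(t)$ for a.e.\ $t$, that have the following property. If
\[
(\chi^\eps,w^\eps+\beta^\eps)\rightharpoonup(\chi^0,b)\quad\text{in }L^2(m)^2
\]
along a sequence $\eps\to0$, then $(\phi+\chi^0,b)$ is an observable.
\end{proposition}

\begin{proof}
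On $L^2(m)\times L^2(m_2)$ consider the continuous seminorm
\[
(h,H)\mapsto C\int_IA^\eps(t)\Big(\|h_t\|_{L^2(\mu_t)}+\lambda^{-1/2}\|\mathbf 1_{\Delta_\eps}H_t\|_{L^2(\mu_t\otimes\mu_t)}\Big)\dd t .
\]
By \eqref{eq:key} it dominates the functional $(h,\gr h)\mapsto\langle DZ^\eps,h\rangle-\int w^\eps h\dd m$, defined for $h\in\HH$. The Hahn--Banach and Riesz theorems give a dominated extension represented by a pair $(\beta^\eps,c^\eps)$. Thus
\begin{equation}\label{eq:repr}
\langle DZ^\eps,h\rangle=\int(w^\eps+\beta^\eps)h\dd m+\int c^\eps\,\gr h\dd m_2,\qquad h\in\HH .
\end{equation}
Test the domination with $\beta^\eps$ and $c^\eps$ restricted to arbitrary Borel sets of times. This gives the bound on $\beta^\eps_t$, and $\|c^\eps_t\|\le C\lambda^{-1/2}A^\eps(t)\le C$. The domination also shows that $c^\eps$ vanishes outside $I\times\Delta_\eps$.

Since $m_2(I\times\Delta_\eps)\to0$, we have $c^\eps\rightharpoonup0$ in $L^2(m_2)$. By Mazur's lemma, suitable convex combinations of the triples $(\chi^\eps,w^\eps+\beta^\eps,c^\eps)$ converge strongly to $(\chi^0,b,0)$. By \eqref{eq:basic} and \eqref{eq:repr}, the same combinations of the $Z^\eps$ satisfy Definition \ref{def:obs}.
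\end{proof}

\begin{corollary}\label{cor:coord}
There are $\chi_j,b_j\in L^2(m:\R^d)$, $j\ge0$, such that each component of $(x+\chi_j,b_j)$ is an observable and, for a.e.\ $t$ and all $p<\infty$,
\begin{equation}\label{eq:coord}
\|\chi_j\|_{L^p(\mu_t)}\le C_p2^{-j},\qquad\sum_{j\ge0}\Big(4^j\|\chi_j\|^2_{L^2(\mu_t)}+4^{-j}\|b_j\|^2_{L^2(\mu_t)}\Big)\le C .
\end{equation}
Moreover, for all $\xi\in C_c^\infty((0,1)\times\R^d:\R^d)$,
\begin{equation}\label{eq:flux}
\lim_{j\to\infty}\int\xi\cdot b_j\dd m=\int_IB_t(\xi_t)\dd t .
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:closure} with $\phi=x_i$ and $\lambda=4^j$. By \eqref{eq:basic} there is a sequence $\eps\to0$ along which all the weak limits exist. Lemma \ref{lem:source} applies, up to constants, to $L\phi$ and to the components of $K^\eps*\mu_t$. Together with the bound on $A$ in \eqref{eq:basic}, it gives
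\[
\sum_{j<J}\Big(4^j\|\chi^\eps_j\|^2+4^{-j}\|w^\eps_j+\beta^\eps_j\|^2\Big)\le C+CJ\,\tau^\eps(t)^2 .
\]
Integrate over an arbitrary Borel set of times and let $\eps\to0$. Since $\tau^\eps\to0$, weak lower semicontinuity gives the second bound in \eqref{eq:coord}. The first follows in the same way from \eqref{eq:basic}.

Let $h\in C_c^\infty((0,1)\times\R^d)$. Integrating \eqref{eq:diff} for $h\chi^\eps$ gives
\[
\langle DZ^\eps,h\rangle-\int_IB_t(h\nabla\phi)\dd t=-\int\chi^\eps\partial_th\dd m-\int_IB_t(\chi^\eps\nabla h)\dd t .
\]
Split the last term at distance $\delta\in(0,1)$. By \eqref{eq:basic}, the right-hand side is bounded in absolute value by $C_h\big(2^{-j}/\delta+m_2(I\times\Delta_\delta)^{1/2}\big)$. Let $\eps\to0$ using \eqref{eq:repr}, then $j\to\infty$, and then $\delta\to0$. This proves \eqref{eq:flux}.
\end{proof}

\subsection{Lifts of weak solutions}

\begin{theorem}[Superposition principle]\label{thm:lift}
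Let $K$ satisfy \eqref{eq:K}. Every weak solution $(\mu_t)\subset P(\R^d)$ of \eqref{eq:pde} has a Lagrangian lift. Moreover, every Lagrangian lift $\pi$ satisfies
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\int|\gamma_t-\gamma_s|^2\dd\pi\le C|t-s|$ for all $s,t\in I$, and $\int[\gamma]^2_{H^{1/2}}\dd\pi\le C$;
\item $\int\var_q(\gamma)^2\dd\pi\le C_q$ for $q>2$, and $\int[\gamma]_{C^\alpha}^2\dd\pi\le C_\alpha$ for $0<\alpha<1/4$;
\item $\pi$-a.e.\ $\gamma$ solves \eqref{eq:ode}, with the fields $b_j$ of Corollary \ref{cor:coord}.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1 (A continuity equation in $\R^\N$).}
Choose a sequence $(F_i,G_i)$ of observables that is dense in the sense of Remark \ref{rem:countable} and contains the components of all $(x+\chi_j,b_j)$. Let $\varphi^i_n$ approximate $F_i$ as in Definition \ref{def:obs}, and write $\mathbf F=(F_i)_i$, $\boldsymbol\varphi_n=(\varphi_n^i)_i$. Take $\Phi$ as in Theorem \ref{thm:AT} and $\zeta\in C_c^\infty(0,1)$. Then $\zeta\Phi(\boldsymbol\varphi_n)$ is a bounded test function, and Lemma \ref{lem:diff} gives
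\[
-\int\zeta'\,\Phi(\boldsymbol\varphi_n)\dd m=\sum_i\big\langle D\varphi^i_n,\ \zeta\,\partial_i\Phi(\boldsymbol\varphi_n)\big\rangle .
\]
The functions $\zeta\,\partial_i\Phi(\boldsymbol\varphi_n)$ are bounded in $\HH$ and converge in $m$-measure. Hence
\begin{equation}\label{eq:CE}
-\int\zeta'\,\Phi(\mathbf F)\dd m=\sum_i\int\zeta\,\partial_i\Phi(\mathbf F)\,G_i\dd m .
\end{equation}

For $\mathbf z\in\R^\N$, let $\Pi(\mathbf z)\in\R^d$ be the limit as $j\to\infty$ of the coordinates that correspond to $x+\chi_j$, or $0$ if there is no limit. By \eqref{eq:coord}, $\chi_j\to0$ $m$-a.e., so $\Pi(\mathbf F(t,x))=x$ for $m$-a.e.\ $(t,x)$. By \eqref{eq:CE}, Theorem \ref{thm:AT} applies to
\[
\nu_t=\mathbf F(t,\cdot)_\#\mu_t,\qquad c_i(t,\mathbf z)=G_i(t,\Pi(\mathbf z)).
\]
Let $\mathbb P$ be the resulting measure and put $X_t=\Pi(\mathbf z_t)$. For a.e.\ $t$, the law of $X_t$ is $\mu_t$ and $\mathbf z_t=\mathbf F(t,X_t)$ almost surely. So, almost surely, the measurable path $X$ satisfies \eqref{eq:chain} for every $(F_i,G_i)$. In particular, $X_t+\chi_j(t,X_t)$ agrees for a.e.\ $t$ with an absolutely continuous path $z^j$ such that $\dot z^j_t=b_j(t,X_t)$.

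\smallskip\noindent\textbf{Step 2 (Continuity of the paths).}
Fix $q>2$, and let $y$ be a component of $z^{j+1}-z^j$. For real $a<b$ we have $(b-a)^q\le q2^{q-1}\int_a^b|s|^{q-1}\dd s$. Therefore, by Cauchy--Schwarz and \eqref{eq:coord},
\[
\mathbb E\,\var_q(y)^q\le C_q\,\mathbb E\int_I|y_t|^{q-1}|\dot y_t|\dd t\le C_q\,2^{-j(q-1)}\,2^j .
\]
Since $\sup|y|\le\var_q(y)+\|y\|_{L^q(I)}$, we get
\begin{equation}\label{eq:cauchy}
\Big\|\sup_I|z^{j+1}-z^j|+\var_q(z^{j+1}-z^j)\Big\|_{L^q(\mathbb P)}\le C_q\,2^{-j(1-2/q)} .
\end{equation}
Thus, almost surely, $z^j$ converges uniformly to a continuous path $\gamma$, and $\gamma_t=X_t$ for a.e.\ $t$. The law of $\gamma$ has marginal $\mu_t$ for a.e.\ $t$, hence for all $t$ by continuity. It is a Lagrangian lift by Remark \ref{rem:countable}.

\smallskip\noindent\textbf{Step 3 (Proof of (i)--(iii)).}
Let $\pi$ be any Lagrangian lift. Step 2 applies with $\mathbb P=\pi$ and $X=\gamma$, and the uniform convergence $z^j\to\gamma$ is (iii). Summing \eqref{eq:cauchy} and using $\var_q(z^0)\le\|\dot z^0\|_{L^2(I)}$ gives the bound on $\var_q$. Sorting pairs of times by $16^{-j-1}<|t-s|\le16^{-j}$, we find
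\[
[\gamma]_{C^\alpha}\le\sum_{j\ge0}16^{(j+1)\alpha}\Big(2\sup_I|\gamma-z^j|+4^{-j}\|\dot z^j\|_{L^2(I)}\Big).
\]
By \eqref{eq:coord} and \eqref{eq:cauchy}, the series converges in $L^2(\pi)$ if $4\alpha<1-2/q$. This proves (ii).

For a.e.\ $s<t$ and all $j$,
\[
\int|\gamma_t-\gamma_s|^2\dd\pi\le3\|\chi_j\|^2_{L^2(\mu_s)}+3\|\chi_j\|^2_{L^2(\mu_t)}+3(t-s)\int_s^t\|b_j\|^2_{L^2(\mu_r)}\dd r .
\]
Choose $j$ with $4^{-j-1}<t-s\le4^{-j}$. Then the right-hand side is at most $C(t-s)$, and Fatou's lemma extends this bound to all $s,t$. Dividing by $(t-s)^2$ and integrating instead gives
\[
\int[\gamma]^2_{H^{1/2}}\dd\pi\le C\sum_j\Big(4^j\|\chi_j\|_{L^2(m)}^2+4^{-j}\|b_j\|^2_{L^2(m)}\Big)\le C.\qedhere
\]
\end{proof}

\subsection{Stability of Lagrangian lifts}
For $\mu\in P(\R^d)$, put $U_\mu(x)\coloneqq\int|x-y|^{-1}\dd\mu(y)$. The integral $K*\mu$ converges absolutely wherever $U_\mu$ is finite.

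\begin{theorem}[Stability]\label{thm:stab}
Let $(\mu^n_t)$ be weak solutions with Lagrangian lifts $\pi^n$. Suppose that $\mu^n_t\to\mu_t$ narrowly for every $t$, and that $\mu_t$ has no atoms for a.e.\ $t$. Let $O\subset(0,1)\times\R^d$ be an open set such that $(t,x)\mapsto U_{\mu_t}(x)$ belongs to $L^2_{\rm loc}(O,\mu_t\dd t)$.

Then $(\pi^n)$ is tight in $P(C(I:\R^d))$, and every limit point $\pi$ is a lift of $(\mu_t)$. Moreover, $\pi$-a.e.\ $\gamma$ is locally absolutely continuous on $\{t:(t,\gamma_t)\in O\}$ and solves $\dot\gamma_t=K*\mu_t(\gamma_t)$ there.
\end{theorem}

The condition on $U$ holds if $\mu_t(B(x,r))\le Mr^s$ for some $s>1$, locally uniformly in $(t,x)\in O$. The proof rests on the next lemma. It uses the identity \eqref{eq:bochner} to show that the integral of $Q_Z$ cannot concentrate on triples with a short side.

\begin{lemma}\label{lem:stab}
Let $\mu^n\to\mu$ narrowly, with $\mu$ non-atomic, and let $\eps_n\to0$. Let $\phi\in C_c^\infty(\R^d)$, and suppose that $U_\mu$ is square integrable with respect to $\mu$ on a neighbourhood of $\operatorname{supp}\phi$. Form $w^n,A^n$ from $\mu^n,\eps_n,\lambda,\phi$. Then, for $v\in\Lip_b$ and rational $r\in(0,1)$,
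\begin{align}
\limsup_n\|w^n-v\|_{L^2(\mu^n)}&\le\|\nabla\phi\cdot(K*\mu)-v\|_{L^2(\mu)}+2\lambda^{-1/2}\Lip(v),\label{eq:st1}\\
\limsup_n(A^n)^2&\le C\int_{S_r}\frac{|\phi_{xy}|\,|\phi_{xz}|}{|x-y|^2|x-z|^2}\dd\mu^{\otimes3}+C\lambda^{-1/2}r^{-4}.\label{eq:st2}
\end{align}
\end{lemma}

\begin{proof}
Let $L^0\phi$ and $Q^0_\phi$ be defined with $\eps=0$ and the measure $\mu$. The function $\int|\phi_{xy}||x-y|^{-2}\dd\mu(y)$ is at most $CU_\mu(x)$, and it is bounded outside any neighbourhood of $\operatorname{supp}\phi$. So it lies in $L^2(\mu)$, and
\begin{equation}\label{eq:boch0}
\int Q^0_\phi\dd\mu^{\otimes3}=3\|L^0\phi\|^2_{L^2(\mu)}
\end{equation}
with absolutely convergent integrals. Below, $L,R,\E,\chi,Z,Q$ and $\|\cdot\|$ refer to $\mu^n$ and $\eps_n$.

Let $(f^n,f)$ be either $(\nabla\phi\cdot(K^{\eps_n}*\mu^n),\nabla\phi\cdot(K*\mu))$ or $(L\phi,L^0\phi)$. Fix a continuous function $\eta$ with values in $[0,1]$ that vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. Define $f^{n,\delta}$ and $f^\delta$ by inserting $\eta(|x-y|/\delta)$ in the integrals. Put $\tau_n^2=(\mu^n\otimes\mu^n)\{|x-y|\le\delta\}$. Symmetrization gives, for bounded $g$,
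\[
\Big|\int(f^n-f^{n,\delta})g\dd\mu^n\Big|\le C\tau_n\big(\E(g)^{1/2}+\|g\|\big).
\]
Taking $g=\lambda Rh$ and using \eqref{eq:res}, we get $\|\lambda R(f^n-f^{n,\delta})\|\le C\lambda^{1/2}\tau_n$. Since $\lambda Rv-v=RLv$, Lemma \ref{lem:source} yields
\[
\|\lambda Rf^n-v\|\le C\lambda^{1/2}\tau_n+\|f^{n,\delta}-v\|+2\lambda^{-1/2}\Lip(v).
\]
As $n\to\infty$, we have $f^{n,\delta}\to f^\delta$ boundedly and locally uniformly, and $\limsup\tau_n^2\le(\mu\otimes\mu)\{|x-y|\le\delta\}$. As $\delta\to0$, the last quantity vanishes and $f^\delta\to f$ in $L^2(\mu)$. The first choice of $(f^n,f)$ now gives \eqref{eq:st1}. The second, with $v=0$, gives
\begin{equation}\label{eq:nodefect}
\limsup_n\|LZ\|\le\|L^0\phi\|_{L^2(\mu)} .
\end{equation}

On the open set $S_r^c$ we have $Q_Z\ge Q_\phi-2\sqrt{Q_\phi Q_\chi}$ and $0\le Q_\phi\le Cr^{-2}$. Also $Q_\phi\to Q^0_\phi$ uniformly there. By \eqref{eq:far}, \eqref{eq:basic} and narrow convergence,
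\[
\liminf_n\int_{S_r^c}Q_Z\dd(\mu^n)^{\otimes3}\ge\int_{S_r^c}Q^0_\phi\dd\mu^{\otimes3}-Cr^{-3}\lambda^{-1/2}.
\]
Combining this with \eqref{eq:bochner}, \eqref{eq:boch0} and \eqref{eq:nodefect}, we obtain
\[
\limsup_n\Q_r(Z)\le\int_{S_r}Q^0_\phi\dd\mu^{\otimes3}+Cr^{-3}\lambda^{-1/2}.
\]
Since $(\mu^n\otimes\mu^n)(\Delta_{\eps_n})\to0$, the bound \eqref{eq:st2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Tightness follows from the H\"older bound in Theorem \ref{thm:lift} and the tightness of $(\mu^n_0)$. Pass to a subsequence with $\pi^n\to\pi$. Clearly $\pi$ is a lift of $(\mu_t)$. We identify its paths by comparison with a smooth field, as in \cite[Theorem 8.2.1]{AGS}.

Take a compact interval $J$ and an open ball $\Omega$ with $J\times\overline\Omega\subset O$. Let $\phi\in C_c^\infty(\Omega)$ and $v\in C_c^\infty((0,1)\times\R^d)$. Write $m^n_J$ and $m_J$ for the restrictions of $\mu^n_t\dd t$ and $\mu_t\dd t$ to $J\times\R^d$, and put $u=\nabla\phi\cdot(K*\mu_t)\in L^2(m_J)$.

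Fix $\lambda$, and let $(\phi+\chi^{n,0},b^n)$ be an observable for $(\mu^n_t)$ given by Proposition \ref{prop:closure}. By \eqref{eq:chain} and \eqref{eq:basic},
\begin{equation}\label{eq:approx}
\int\Big|\phi(\gamma_t)-\phi(\gamma_s)-\int_s^tv(t',\gamma_{t'})\dd t'\Big|\dd\pi^n\le C\lambda^{-1/2}+\|b^n-v\|_{L^2(m^n_J)}
\end{equation}
for a.e.\ $s<t$ in $J$, and hence for all of them by continuity. By weak lower semicontinuity, there is $\eps_n\le1/n$ such that
\[
\|b^n-v\|_{L^2(m_J^n)}\le\|w^{n,\eps_n}-v\|_{L^2(m^n_J)}+C\|A^{n,\eps_n}\|_{L^2(J)}+1/n .
\]
The bounds \eqref{eq:basic} are uniform in $n$ and $t$, so the reverse Fatou lemma allows us to integrate the estimates of Lemma \ref{lem:stab} over $J$. The integrand in \eqref{eq:st2} belongs to $L^1(\mu_t^{\otimes3}\dd t)$ over $J$, and $S_r$ decreases to a null set as $r\to0$. The integrand on the left of \eqref{eq:approx} is bounded and continuous in $\gamma$. Letting $n\to\infty$, then $\lambda\to\infty$, and then $r\to0$, we get
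\[
\int\Big|\phi(\gamma_t)-\phi(\gamma_s)-\int_s^tv(t',\gamma_{t'})\dd t'\Big|\dd\pi\le\|u-v\|_{L^2(m_J)} .
\]
Now let $v\to u$ in $L^2(m_J)$. It follows that, for $\pi$-a.e.\ $\gamma$, the function $\phi(\gamma_t)$ is absolutely continuous on $J$ with derivative $u(t,\gamma_t)$. Countably many choices of $J,\Omega,\phi$ finish the proof, as in Proposition \ref{prop:cons}.
\end{proof}

\subsection{Remarks on the main results}
The next example shows that the condition $s>1$ after Theorem \ref{thm:stab} cannot be relaxed to $s=1$. It also shows that compactness of smooth flows does not yield Theorem \ref{thm:lift}, even for solutions that are limits of such flows.

\begin{example}[A limit of flows need not be Lagrangian]
For the Euler kernel, let $\mu^n$ be a smooth radial probability density supported in $\{1\le|x|\le1+1/n\}$. It is a stationary solution. The particle at $x$ rotates with angular velocity $\mu^n(B(0,|x|))/(2\pi|x|^2)$. By Theorem \ref{thm:lift} and Proposition \ref{prop:cons}, the law of this flow is the unique Lagrangian lift. In the limit, the particles move on the unit circle with angular velocities uniformly distributed in $[0,1/(2\pi)]$.

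The limit measure $\mu$ is uniform on the unit circle. For $x,y$ on this circle, the radial component at $x$ of $(x-y)/|x-y|^2$ is $1/2$, and the tangential component is odd in the angle between $x$ and $y$. Hence $B_\mu(\xi)=\frac1{4\pi}\int\xi\cdot x^\perp\dd\mu$. By Proposition \ref{prop:cons}, the only Lagrangian lift of $\mu$ is the rigid rotation with angular velocity $1/(4\pi)$.
\end{example}

\begin{rem}[Exponents]
Two Euler vortices of mass $1/2$ at distance $r$ exchange places in time $2\pi^2r^2$. Letting $r\to0$ shows that the power of $|t-s|$ and the Sobolev order $1/2$ in Theorem \ref{thm:lift} cannot be increased, and that there is no uniform bound on $\var_q$ for $q<2$. We do not know whether the pathwise H\"older bound holds for all $\alpha<1/2$. Regularity of the marginals alone would not give continuous paths: the curve $(1-t)\delta_0+t\delta_1$ of \cite[Example 1.1]{ALS} is $1/2$-H\"older in $W_2$ and has no continuous lift.
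\end{rem}

\begin{rem}[Sign and uniqueness]
The estimates need $\mu_t\ge0$, since two Euler vortices of circulations $\pm1$ at distance $r$ travel in a straight line with speed $1/(2\pi r)$. We make no claim that weak solutions or their Lagrangian lifts are unique in general.
\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Characterization of weak solutions}
If $z\in H^{1/2}(0,1)$, and $f\in H^{1/2}(0,1)$ is supported in a compact interval $J\subset(0,1)$, then the integral $\int f\cdot\mathrm dz$ is defined by duality and
\begin{equation}\label{eq:pairing}
\Big|\int f\cdot\mathrm dz\Big|\le C_J\,[z]_{H^{1/2}}\big(\|f\|_{L^2}+[f]_{H^{1/2}}\big).
\end{equation}
Every $H^{1/2}$-path therefore carries a current. The following is an analogue of Smirnov's decomposition \cite{Smirnov} for a flux that may have infinite mass.

\begin{corollary}
A narrowly continuous curve $(\mu_t)\subset P(\R^d)$ is a weak solution if and only if it has a lift $\pi\in P(C(I:\R^d))$ with $\int[\gamma]^2_{H^{1/2}}\dd\pi<\infty$ and
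\begin{equation}\label{eq:smirnov}
\int_IB_t(\xi_t)\dd t=\int\Big(\int\xi(t,\gamma_t)\cdot\mathrm d\gamma_t\Big)\dd\pi(\gamma)
\end{equation}
for all $\xi\in C_c^\infty((0,1)\times\R^d:\R^d)$. Every Lagrangian lift satisfies \eqref{eq:smirnov}.
\end{corollary}

\begin{proof}
Let $\pi$ be Lagrangian and let $z^j$ be as in the proof of Theorem \ref{thm:lift}. Splitting the double integral at $|t-s|=4^{-j}$ gives
\[
\int[z^j-\gamma]_{H^{1/2}}^2\dd\pi\le C\Big(4^j\|\chi_j\|_{L^2(m)}^2+4^{-j}\|b_j\|_{L^2(m)}^2+\int[\gamma]^2_{H^{1/2}}\dd\pi\Big)\le C .
\]
As $z^j-\gamma\to0$ in $L^2(\pi\otimes\mathrm dt)$, it tends to zero weakly in $L^2(\pi:H^{1/2})$. By \eqref{eq:pairing},
\[
\int\xi\cdot b_j\dd m=\int\Big(\int\xi(t,\gamma_t)\cdot\mathrm dz^j_t\Big)\dd\pi
\]
converges to the right-hand side of \eqref{eq:smirnov}. It converges to the left-hand side by \eqref{eq:flux}.

Conversely, let $\varphi\in C_c^\infty((0,1)\times\R^d)$. For $\gamma\in H^{1/2}$ we have
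\[
\int\nabla\varphi(t,\gamma_t)\cdot\mathrm d\gamma_t=-\int\partial_t\varphi(t,\gamma_t)\dd t .
\]
Indeed, if smooth paths $\gamma^k$ converge to $\gamma$ in $H^{1/2}$, then $\nabla\varphi(\cdot,\gamma^k)$ converges weakly in $H^{1/2}$. Taking $\xi=\nabla\varphi$ in \eqref{eq:smirnov} and using narrow continuity gives \eqref{eq:weak}.
\end{proof}

\subsection{The planar Euler equations}

\begin{corollary}
Let $K(z)=z^\perp/(2\pi|z|^2)$. Let $(\omega_t)_{t\in[0,T]}$ be a narrowly continuous family of nonnegative measures of mass $\Gamma\in(0,\infty)$ that satisfies the weak vorticity formulation \eqref{eq:weak}. Then $\omega_t=\Gamma(e_t)_\#\pi$ for a probability measure $\pi$ on H\"older continuous $H^{1/2}$-paths that is, after rescaling, a Lagrangian lift. If the truncated Biot--Savart integrals $K^\eps*\omega_t$ converge weakly in $L^1_{\rm loc}(O,\omega_t\dd t)$ to a field $v$ on some open set $O$, then $\pi$-a.e.\ path solves $\dot\gamma_t=v(t,\gamma_t)$ while it is in $O$.
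\end{corollary}

\begin{proof}
The push-forward of $\Gamma^{-1}\omega_{Tt}$ under $x\mapsto x/\sqrt{\Gamma T}$ is a weak solution on $I$. Apply Theorem \ref{thm:lift}. Since $B_\mu(\xi)=\lim_{\eps\to0}\int\xi\cdot(K^\eps*\mu)\dd\mu$ boundedly, the last assertion follows from Proposition \ref{prop:cons}.
\end{proof}

This covers the solutions with nonnegative vorticity obtained by smoothing the data \cite{Delort}, by vanishing viscosity \cite{Majda} or by vortex methods \cite{LX}, as well as any that arise from none of these schemes. On a piece of vortex sheet, $\dot\gamma=v$ is the Birkhoff--Rott equation. Nothing is required of the solution outside $O$.

\subsection{Particle systems and zeros of polynomials}
By the next lemma, Theorem \ref{thm:stab} is in particular a mean-field limit for individual trajectories. Finitely many collisions are allowed.

\begin{lemma}\label{lem:particles}
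Let $a_1,\dots,a_n>0$ have sum $1$, and let $x_1,\dots,x_n\in C(I:\R^d)$. Suppose that outside a finite set $E$ of times the points $x_i(t)$ are distinct and solve $\dot x_i=\sum_{k\ne i}a_kK(x_i-x_k)$. Then $\sum_ia_i\delta_{x_i(t)}$ is a weak solution, and $\sum_ia_i\delta_{x_i}$ is a Lagrangian lift.
\end{lemma}

\begin{proof}
For $t\notin E$ we have $\langle D\varphi,h\rangle_t=\sum_ia_ih(x_i(t))\frac{\mathrm d}{\mathrm dt}\varphi(t,x_i(t))$. This gives \eqref{eq:weak}. Let $(F,G)$ be an observable with approximations $\varphi_l$, and put $f_i=F(\cdot,x_i)$. On a compact interval disjoint from $E$ the particles are separated, so $\frac{\mathrm d}{\mathrm dt}\varphi_l(\cdot,x_i)\to G(\cdot,x_i)$ in $L^1$. Hence, on $I\setminus E$, the function $f_i$ has a representative with derivative $G(\cdot,x_i)\in L^1(I)$, and $\varphi_l(\cdot,x_i)\to f_i$ locally uniformly.

It remains to exclude a jump at $t_0\in E\cap(0,1)$. Let $S$ index the particles that are at a given point $x_0$ at time $t_0$. Let $\eta$ be a smooth cutoff equal to $1$ near $x_0$ and to $0$ near the other particles. Taking $h=\mathbf 1_J(t)\eta(x)$ in Definition \ref{def:obs}, with $J$ a short interval around $t_0$, shows that $\sum_{i\in S}a_if_i$ does not jump. Next, \eqref{eq:lip} with $\psi=\eta|x-x_0|^2$ gives $|x_i(t)-x_0|^2=O(|t-t_0|)$ for $i\in S$. By Fatou's lemma and the bound on $\gr\varphi_l$,
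\[
\int_J\frac{|f_i-f_k|^2}{|t-t_0|}\dd t<\infty\qquad(i,k\in S).
\]
So the one-sided limits of $f_i$ at $t_0$ do not depend on $i\in S$, and no $f_i$ jumps.
\end{proof}

Let $p_n$ be any complex polynomial of degree $n$, and let $z^n_1(t),\dots,z^n_n(t)$ be a continuous labelling of the zeros of $\exp(-\frac t{2n}\partial_z^2)p_n$. The discriminant is a polynomial in $t$. It is not identically zero, because the rescaled zeros approach those of a Hermite polynomial as $t\to\infty$. So the zeros are simple except at finitely many times, and implicit differentiation gives
\[
\dot z_i^n=\frac1n\sum_{k\ne i}\frac1{z^n_i-z^n_k}.
\]
Lemma \ref{lem:particles} and Theorem \ref{thm:stab}, with $K(z)=1/z$, give the following.

\begin{corollary}\label{cor:zeros}
Suppose that $\frac1n\sum_i\delta_{z^n_i(t)}\to\mu_t$ narrowly for all $t\in I$, with $\mu_t$ non-atomic for a.e.\ $t$. Then the path measures $\frac1n\sum_i\delta_{z^n_i}$ are tight. Let $O\subset(0,1)\times\mathbb C$ be an open set on which $\mu_t$ has a density that is locally bounded in $(t,z)$. Under any limit point, almost every path solves $\dot\gamma_t=\int(\gamma_t-z)^{-1}\dd\mu_t(z)$ while it is in $O$.
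\end{corollary}

\begin{example}[Weyl polynomials]
Let $p_n(z)=\sum_{k\le n}\xi_k(\sqrt nz)^k/\sqrt{k!}$, with independent standard complex Gaussians $\xi_k$. Hall, Ho, Jalowy and Kabluchko \cite{HHJK} proved that, for $0<t<1$, the empirical measure of the zeros converges in probability to the uniform measure $\mu_t$ on the ellipse $\{w+t\bar w:|w|\le1\}$. Every subsequence has a further one along which this holds almost surely for all rational $t\in(0,1)$. By Theorem \ref{thm:lift}(i), the empirical measures then converge for all $t\in I$. On the ellipse the Cauchy transform of $\mu_t$ equals $(\bar z-tz)/(1-t^2)$, and the integral curves of this linear field are $t\mapsto w+t\bar w$. Corollary \ref{cor:zeros} therefore gives, for every $\delta>0$,
\[
\frac1n\,\#\Big\{i:\ \sup_{t\in I}\big|z^n_i(t)-z^n_i(0)-t\,\overline{z^n_i(0)}\big|>\delta\Big\}\longrightarrow0\qquad\text{in probability}.
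\]
Thus all but a vanishing fraction of the zeros follow the straight lines predicted in \cite{HH,HHJK}.
\end{example}

\end{document}
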